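\documentclass[11pt]{amsart}

\usepackage{amsthm, amsfonts, amssymb, tikz}
\usepackage{hyperref}

\newcommand{\rr}{\ensuremath{\mathbb{R}}}
\newcommand{\leg}{\ensuremath{\Lambda}}
\newcommand{\dfn}[1]{\textbf{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof that Positive Knots are Fillable}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hayden and Sabloff proved that every positive link has a Legendrian representative with an exact, embedded, orientable Lagrangian filling. We give a short proof that starts from an arbitrary positive diagram and assumes no earlier construction of fronts. The diagram is redrawn one arc at a time so that every face has a single leftmost and a single rightmost point. Each Seifert circle bounds a face at some stage of this process, and the filling can then be read off circle by circle.
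\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

An exact Lagrangian filling of a Legendrian knot is a strong constraint on the underlying smooth knot. For example, an orientable filling realizes the slice genus \cite{chantraine}. Call an oriented link type \dfn{fillable} if some Legendrian representative in the standard contact $\rr^3$ bounds an exact, embedded, oriented, collared Lagrangian surface in the symplectization. The basic supply of fillable links comes from the main theorem of Hayden and Sabloff \cite[Theorem~1.1]{hs}. It concerns \dfn{positive} links, those having a diagram with only positive crossings.

\begin{thm}[Hayden--Sabloff] \label{thm:main}
Every positive link is fillable.
\end{thm}

The purpose of this paper is to give a simpler proof. For a connected positive diagram with $c$ crossings and $s$ Seifert circles, the proof produces a filling with one $0$-handle and $c-s+1$ $1$-handles.

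The earlier proofs have two parts: turn the diagram into a front in which each Seifert circle has exactly two cusps, and then fill that front. Most of the work lies in the first part, for which two routes are available.
\begin{enumerate}
\item Hayden and Sabloff quote a construction of Tanaka \cite{tanaka}, which builds on work of Yokota \cite{yokota}. It braids the diagram by Yamada's bunching operations \cite{yamada} and then undoes those operations while controlling the extrema of the Seifert circles; see \cite[Section~3]{tagami} for an account.
\item Chen, Crider-Phillips, Reinoso, Sabloff, and Yao \cite[Theorem~5.1]{ccrsy} quote a construction of K\'alm\'an \cite{kalman}. It strengthens Ng's four-step construction of Mondrian diagrams \cite[Section~3]{ng} and applies the result at each level of nesting of the circles.
\end{enumerate}

We replace these constructions by repeated use of one fact: a region between two graphs of functions is cut into two such regions by a chord that is itself a graph. The new observation is that, once adjacent Seifert circles are made to share short arcs, the diagram can be drawn chord by chord in such a way that \emph{every Seifert circle bounds a face at the moment it is completed}. The shape of the circles therefore requires no separate argument, and neither does their nesting.

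The ingredients have precedents. Adding arcs one at a time is Whitney's ear decomposition \cite{whitney}, and drawing the arcs monotonically is a familiar idea in graph drawing, related to the $st$-numberings of \cite{lec}. The closest argument in knot theory is Step~4 of Ng's construction, which inserts unnested circles into vertically convex regions. For the second part of the proof, we use the local move of Hayden and Sabloff. We apply it to a whole Seifert circle at once, as Tagami does in \cite[Lemma~2.2]{tagami}, so that rulings are not needed. As in \cite{hs}, the only symplectic input is the existence of the elementary cobordisms.

Section~\ref{sec:background} sets up the Seifert circles, proves the fact about chords, and recalls the elementary cobordisms. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Background}
\label{sec:background}

We use the contact form $\alpha = dz - y\,dx$ and draw fronts in the $xz$-plane; see \cite{etnyre} for fronts and their Reidemeister moves. Recall that a crossing of a front is positive when its two strands both point left or both point right. Plane curves are piecewise smooth throughout.

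\subsection{Seifert Circles}
\label{ssec:seifert}

Let $D$ be a connected oriented link diagram in $S^2 = \rr^2 \cup \{\infty\}$. The oriented smoothing of all crossings is a disjoint union of \dfn{Seifert circles}. Record each crossing by a short arc, its \dfn{tie}, joining the two strands of its smoothing. These strands point the same way, so the tie lies to the left of one and to the right of the other. Hence it joins two different circles. A positive diagram is recovered from its circles by placing a positive crossing at each tie, and isotopies of $S^2$ do not change its link type.

We number the circles as follows. Let $C_1$ be a circle bounding a disk that contains no other circle, and move that disk over $\infty$. Now $C_1$ encloses all the other circles and all the ties. Since $D$ is connected, the other circles can be listed as $C_2, \dots, C_s$ so that each is tied to an earlier one. For each $j \geq 2$,
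\begin{equation} \label{eq:empty}
\text{none of } C_1, \dots, C_{j-1} \text{ lies inside } C_j.
\end{equation}
Indeed, these circles and the ties among them form a connected set that misses $C_j$, and this set contains $C_1$, which is outside $C_j$.

\subsection{Lenses}
\label{ssec:lenses}

A \dfn{lens} is a region
\[ \{(x,z) : a \leq x \leq b,\ f(x) \leq z \leq g(x)\}, \]
where $f<g$ on $(a,b)$ and $f=g$ at $a$ and $b$. The graphs of $f$ and $g$ are its \dfn{floor} and \dfn{ceiling}, and their two common points are its \dfn{tips}. A \dfn{chord} of a lens is an embedded arc in it that meets the boundary exactly in its two endpoints.

\begin{lem} \label{lem:chord}
Suppose that the endpoints of a chord of a lens have different $x$-coordinates. After an isotopy of the lens fixing its boundary, the chord cuts the lens into two lenses.
\end{lem}

\begin{proof}
Chords of a disk with the same endpoints are isotopic relative to the boundary, so we may take the chord to be the graph of a function $h$. Extend $h$ to $[a,b]$ by following the boundary from the left endpoint to the left tip and from the right endpoint to the right tip. Each of the sets $\{f<h\}$ and $\{h<g\}$ is a single open interval, so the pieces below and above the chord are lenses.
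\end{proof}

\subsection{Elementary Cobordisms}
\label{ssec:cobord}

By a \dfn{cobordism} from $\leg_-$ to $\leg_+$ we mean an embedded oriented Lagrangian surface in $(\rr \times \rr^3, d(e^t\alpha))$ that agrees outside a compact set with the cylinders over $\leg_-$ (for $t \ll 0$) and $\leg_+$ (for $t \gg 0$), and on which $e^t\alpha$ has a primitive that is constant at each of these two ends. Cobordisms can be concatenated, and a filling is a cobordism from the empty link.

To \dfn{pinch} a front is to cut two vertically adjacent, oppositely oriented strands and rejoin them as a pair of facing cusps, as in Figure~\ref{fig:pinch}. The \dfn{standard unknot} is the front with two cusps and no crossings.

\begin{thm}[\cite{bst, chantraine, rizell, ehk}] \label{thm:moves}
There is a cobordism from $\leg_-$ to $\leg_+$ in each of the following cases.
\begin{description}
\item[Isotopy] The two links are Legendrian isotopic.
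\item[$\boldsymbol{0}$-Handle] $\leg_+$ is the split union of $\leg_-$ and a standard unknot.
\item[$\boldsymbol{1}$-Handle] $\leg_-$ is obtained from $\leg_+$ by a pinch.
\end{description}
\end{thm}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick, line join=round]
\draw[->] (0,.4) -- (2.5,.4);
\draw[<-] (0,-.4) -- (2.5,-.4);
\node at (1.25,-.85) {$\leg_+$};
\draw[->,thin] (3.1,0) -- node[above] {\small pinch} (4.4,0);
\draw[->] (5,.4) to[out=0,in=180] (6,0) to[out=180,in=0] (5,-.4);
\draw[<-] (7.5,.4) to[out=180,in=0] (6.5,0) to[out=0,in=180] (7.5,-.4);
\node at (6.25,-.85) {$\leg_-$};
\end{tikzpicture}
\caption{A pinch. The cobordism runs from $\leg_-$ to $\leg_+$.}
\label{fig:pinch}
\end{figure}

\section{Filling a Positive Link}
\label{sec:proof}

We first put the diagram in position. Let $D$ be connected, with its Seifert circles placed and numbered as in Section~\ref{ssec:seifert}.

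\begin{lem} \label{lem:position}
After an isotopy of the plane, every Seifert circle bounds a lens, and the ties are vertical segments that avoid the tips and have distinct $x$-coordinates.
\end{lem}

\begin{proof}
Along each tie, temporarily push the two circles together until they share a short arc, called a \dfn{contact}. Different contacts are disjoint. For $j \geq 2$, the circle $C_j$ has at least one contact with an earlier circle. So $C_1 \cup \dots \cup C_j$ is obtained from $C_1 \cup \dots \cup C_{j-1}$ by adding the arcs of $C_j$ between such contacts. Each of these arcs has two distinct endpoints, since contacts have positive length.

Make $C_1$ the boundary of a lens, and add the arcs one at a time: first those of $C_2$, then those of $C_3$, and so on. We keep every closed bounded face of the part already drawn a lens, as follows. The next arc is a chord of one of these faces. Its endpoints are not branch points of the part already drawn, so we can slide one of them slightly to make their $x$-coordinates different. Lemma~\ref{lem:chord} then moves the arc so that it cuts its face into two lenses. These isotopies carry along the arcs still to be added, and they preserve the part already drawn as a set.

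When the last arc of $C_j$ has been added, the inside of $C_j$ is a face, by \eqref{eq:empty}; see Figure~\ref{fig:chords}. Thus $C_j$ bounds a lens, and it continues to do so at all later stages.

Finally, choose an interior point of each contact, avoiding the tips, so that the chosen points have distinct $x$-coordinates. Separate the circles by shrinking the lenses bounded by $C_s, C_{s-1}, \dots, C_2$ slightly into their interiors, each by much less than the one before. Restore each tie as a short vertical segment at its chosen point.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[line join=round, scale=.9]
\fill[black!12] (1.6,1) -- (2.4,1) -- (3.2,.4) -- (6.8,.4) -- (7.6,1) -- (8.4,1) -- (5.4,-1) -- (4.6,-1) -- cycle;
\draw (0,0) -- (1,1) -- (9,1) -- (10,0) -- (9,-1) -- (1,-1) -- cycle;
\draw[thick] (2.4,1) -- (3.2,.4) -- (6.8,.4) -- (7.6,1);
\draw[thick] (1.6,1) -- (4.6,-1);
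\draw[thick] (5.4,-1) -- (8.4,1);
\draw[line width=2.5pt] (1.6,1) -- (2.4,1);
\draw[line width=2.5pt] (7.6,1) -- (8.4,1);
\draw[line width=2.5pt] (4.6,-1) -- (5.4,-1);
\node at (7.4,-.15) {$C_j$};
\end{tikzpicture}
\caption{A circle with three contacts (bold) is added to a face as three chords. Its inside (shaded) is one of the new faces.}
\label{fig:chords}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D$ be a positive diagram of the link. Suppose first that $D$ is connected, and position it by Lemma~\ref{lem:position}. Smooth the circles, turning their tips into cusps, and replace each tie by a crossing. The result is a front. At each tie the two circles point in the same horizontal direction, so every crossing is positive. Hence the front represents the given oriented link.

Let $\leg_j$ be the front obtained in this way from $C_1, \dots, C_j$ and the ties among them. Then $\leg_1$ is the standard unknot, which is filled by a $0$-handle, and $\leg_s$ represents our link. It remains to find a cobordism from $\leg_{j-1}$ to $\leg_j$ for each $j \geq 2$.

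Let $k_j \geq 1$ be the number of ties between $C_j$ and earlier circles, and order these ties from left to right. By \eqref{eq:empty}, no strand of $\leg_j$ runs between the floor and the ceiling of the lens bounded by $C_j$. The floor and ceiling are oppositely oriented, so we may pinch them together once between each two consecutive ties. This cuts the lens into $k_j$ empty lenses, each attached to the rest of the front by exactly one crossing; see Figure~\ref{fig:fill}. Each of these is the loop of a Legendrian Reidemeister~I move, and removing all the loops leaves $\leg_{j-1}$. Theorem~\ref{thm:moves} now gives a cobordism from $\leg_{j-1}$ to $\leg_j$ with $k_j-1$ $1$-handles.

Concatenating these cobordisms fills $\leg_s$, using one $0$-handle and $\sum_{j=2}^s (k_j-1) = c-s+1$ $1$-handles, where $c$ is the number of crossings of $D$.

If $D$ is disconnected, then the link is the split union of the links given by the connected pieces of $D$. Place their fronts side by side and perform the moves above on each in turn.
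\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick, line join=round, xscale=.85, yscale=.7]
\begin{scope}
\node at (-.9,0) {$\leg_j$};
\draw (0,1) -- (1.5,1) to[out=0,in=180] (2.5,.35) -- (7.5,.35) to[out=0,in=180] (8.5,1) -- (10,1);
\draw (.7,0) to[out=0,in=180] (1.5,.35) to[out=0,in=180] (2.5,1) -- (7.5,1) to[out=0,in=180] (8.5,.35) to[out=0,in=180] (9.3,0);
\draw (.7,0) to[out=0,in=180] (1.5,-.35) -- (4.5,-.35) to[out=0,in=180] (5.5,-1) -- (10,-1);
\draw (0,-1) -- (4.5,-1) to[out=0,in=180] (5.5,-.35) -- (8.5,-.35) to[out=0,in=180] (9.3,0);
\draw[densely dotted] (3.5,-.35) -- (3.5,.35);
\draw[densely dotted] (6.5,-.35) -- (6.5,.35);
\end{scope}
\draw[->,thin] (5,-2.2) -- node[right] {\small $1$-handles} (5,-1.4);
\begin{scope}[yshift=-3.6cm]
\draw (0,1) -- (1.5,1) to[out=0,in=180] (2.5,.35) to[out=0,in=180] (3.3,0)
  to[out=180,in=0] (2.5,-.35) -- (1.5,-.35) to[out=180,in=0] (.7,0)
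  to[out=0,in=180] (1.5,.35) to[out=0,in=180] (2.5,1) -- (7.5,1)
  to[out=0,in=180] (8.5,.35) to[out=0,in=180] (9.3,0)
  to[out=180,in=0] (8.5,-.35) -- (7.5,-.35) to[out=180,in=0] (6.7,0)
  to[out=0,in=180] (7.5,.35) to[out=0,in=180] (8.5,1) -- (10,1);
\draw (0,-1) -- (4.5,-1) to[out=0,in=180] (5.5,-.35) to[out=0,in=180] (6.3,0)
  to[out=180,in=0] (5.5,.35) -- (4.5,.35) to[out=180,in=0] (3.7,0)
  to[out=0,in=180] (4.5,-.35) to[out=0,in=180] (5.5,-1) -- (10,-1);
\end{scope}
\draw[->,thin] (5,-5.8) -- node[right] {\small Reidemeister I} (5,-5);
\begin{scope}[yshift=-7.2cm]
\node at (-.9,0) {$\leg_{j-1}$};
\draw (0,1) -- (10,1);
\draw (0,-1) -- (10,-1);
\end{scope}
\end{tikzpicture}
\caption{The cobordism from $\leg_{j-1}$ to $\leg_j$ for the circle of Figure~\ref{fig:chords}. The pinches are made along the dotted segments.}
\label{fig:fill}
\end{figure}

\begin{rem}
Lemma~\ref{lem:position} uses only that the circles and ties form a connected set and that each tie joins two different circles. It therefore applies to the state circles of any connected $+$adequate diagram, and so it also gives a short construction of the fronts of Ng \cite{ng} and K\'alm\'an \cite{kalman}.
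\end{rem}

\begin{thebibliography}{99}

\bibitem{bst}
F.~Bourgeois, J.~Sabloff, and L.~Traynor, \emph{Lagrangian cobordisms via generating families: construction and geography}, Algebr. Geom. Topol. \textbf{15} (2015), no.~4, 2439--2477.

\bibitem{chantraine}
B.~Chantraine, \emph{Lagrangian concordance of Legendrian knots}, Algebr. Geom. Topol. \textbf{10} (2010), 63--85.

\bibitem{ccrsy}
L.~Chen, G.~Crider-Phillips, B.~Reinoso, J.~Sabloff, and L.~Yao, \emph{Non-orientable Lagrangian fillings of Legendrian knots}, arXiv:2203.16605.

\bibitem{rizell}
G.~Dimitroglou Rizell, \emph{Legendrian ambient surgery and Legendrian contact homology}, J. Symplectic Geom. \textbf{14} (2016), no.~3, 811--901.

\bibitem{ehk}
T.~Ekholm, K.~Honda, and T.~K\'alm\'an, \emph{Legendrian knots and exact Lagrangian cobordisms}, J. Eur. Math. Soc. \textbf{18} (2016), no.~11, 2627--2689.

\bibitem{etnyre}
J.~Etnyre, \emph{Legendrian and transversal knots}, Handbook of knot theory, Elsevier, Amsterdam, 2005, pp.~105--185.

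\bibitem{hs}
K.~Hayden and J.~Sabloff, \emph{Positive knots and Lagrangian fillability}, Proc. Amer. Math. Soc. \textbf{143} (2015), no.~4, 1813--1821; arXiv:1307.7683.

\bibitem{kalman}
T.~K\'alm\'an, \emph{Maximal Thurston--Bennequin number of $+$adequate links}, Proc. Amer. Math. Soc. \textbf{136} (2008), no.~8, 2969--2977; arXiv:math/0610659.

\bibitem{lec}
A.~Lempel, S.~Even, and I.~Cederbaum, \emph{An algorithm for planarity testing of graphs}, Theory of Graphs (Rome, 1966), Gordon and Breach, New York, 1967, pp.~215--232.

\bibitem{ng}
L.~Ng, \emph{A Legendrian Thurston--Bennequin bound from Khovanov homology}, Algebr. Geom. Topol. \textbf{5} (2005), 1637--1653.

\bibitem{tagami}
K.~Tagami, \emph{On the Lagrangian fillability of almost positive links}, arXiv:1709.08834.

\bibitem{tanaka}
T.~Tanaka, \emph{Maximal Bennequin numbers and Kauffman polynomials of positive links}, Proc. Amer. Math. Soc. \textbf{127} (1999), no.~11, 3427--3432.

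\bibitem{whitney}
H.~Whitney, \emph{Non-separable and planar graphs}, Trans. Amer. Math. Soc. \textbf{34} (1932), no.~2, 339--362.

\bibitem{yamada}
S.~Yamada, \emph{The minimal number of Seifert circles equals the braid index of a link}, Invent. Math. \textbf{89} (1987), no.~2, 347--356.

\bibitem{yokota}
Y.~Yokota, \emph{Polynomial invariants of positive links}, Topology \textbf{31} (1992), no.~4, 805--811.

\end{thebibliography}

\end{document}
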